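\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The saddles of complete flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to analytic conjugacy, all resonant saddles that occur as zeros of complete holomorphic vector fields on complex surfaces. In particular, we show that a semicomplete germ, even a nondegenerate one, need not be the germ of a complete vector field on any Hausdorff manifold.
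\end{abstract}

\tableofcontents

\section{Introduction}

A holomorphic vector field is complete when it integrates to an action of the additive group $\CC$. In the smooth category, completeness cannot be detected near a point, since any vector field may be cut off. In the holomorphic category it can. As Rebelo observed~\cite{Rebelo96}, the solutions of a complete vector field remain single-valued when the field is restricted to an open set, and this already rules out a zero such as $z^3\partial_z$.

Germs with single-valued solutions are called semicomplete, or univalent. They are the standard local models for complete vector fields; see~\cite{GhysRebelo,Rebelo00} for their classification in dimension two, and~\cite{RebeloReis} for a survey. Their role is supported by a theorem of Palais~\cite{Palais}, which supplies the second of the implications
\[
\begin{array}{c}\text{germ of a complete field}\\ \text{on a manifold}\end{array}
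\Longrightarrow\ \text{semicomplete}\ \Longrightarrow
\begin{array}{c}\text{germ of a complete field on a}\\ \text{possibly non-Hausdorff manifold.}\end{array}
\]
The globalization problem asks whether the first implication can be reversed, that is, whether semicompleteness is the only local obstruction to completeness. Ferreira, Rebelo and Reis~\cite{FRR} studied the problem for commuting pairs of vector fields in dimension two, and constructed Hausdorff globalizations for several families of pairs. Guillot~\cite{Guillot} proved that every germ with invertible linear part is semicomplete, in any dimension. Hence every nondegenerate zero occurs for a complete vector field, provided that non-Hausdorff manifolds are allowed.

In this paper we answer the globalization problem in the negative, and we solve it completely for resonant saddles in dimension two. These are the germs whose linear part is a nonzero multiple of
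\[
L = q\,x\partial_x - p\,y\partial_y ,
\]
where $p,q$ are coprime positive integers. Put $u=x^py^q$. We prove in Theorem~\ref{thm:main} that a resonant saddle is a zero of a complete vector field on a complex surface if and only if it is analytically conjugate to a constant multiple of
\[
F(u)\,L \qquad\text{or}\qquad L+u\,(a\,x\partial_x+b\,y\partial_y),
\]
where $F(0)=1$, and $a,b$ are integers with $pa+qb=1$. Nothing is assumed about the surface beyond the Hausdorff axiom. We know of no earlier obstruction to globalization for a semicomplete germ.

For a general resonant saddle, the transformations to Poincar\'e--Dulac normal form diverge. There are only sectorial normalizations, and the maps comparing them give the functional moduli of Martinet--Ramis~\cite{MartinetRamis} and Voronin--Grinchii~\cite{VoroninGrinchii}. Our result says that completeness forces these moduli to vanish. The reason is that the comparison maps record the passage of the flow from one point to another. When the flow is complete they are pieces of a closed relation on the whole surface, and this allows us to continue them to the Riemann sphere.

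Together with the theorems of Poincar\'e--Dulac and Brjuno, the result decides the globalization problem for all nondegenerate zeros in dimension two, except for nonlinearizable saddles whose eigenvalue ratio is irrational and violates the Brjuno condition. We leave that case open.

\vspace{1em}
\noindent{\it Organization of the paper:}
\vspace{1ex}

Section~\ref{sec:germs} contains the definitions, the construction of the two families of complete models, and an elementary counterexample to globalization in every dimension greater than one. A reader who wants only the counterexample will find it in \S\ref{sec:counter}. In Section~\ref{sec:charts} we use the flow to extend the sectorial coordinates of a saddle to charts on the ambient surface, and in Section~\ref{sec:trans} we prove that all these charts coincide. The classification is deduced in Section~\ref{sec:class}.

\section{Semicomplete and globalizable germs}\label{sec:germs}

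All vector fields are holomorphic, and from now on all manifolds are Hausdorff. The flow of a complete vector field on $M$ is written $\varphi_s:M\to M$, $s\in\CC$.

\begin{definition}
A vector field is \defn{semicomplete} on an open set $U$ if every solution that can be continued within $U$ along a closed path in the time plane returns to its initial value. A germ is semicomplete if some representative is. A germ is \defn{globalizable} if it is analytically conjugate to the germ at some point of a complete vector field on a complex manifold.
\end{definition}

Both properties are unchanged when the field is multiplied by a nonzero constant.

\subsection{Continuation of the flow}\label{sec:counter}

Suppose that $X$ is complete on $M$, and let $\alpha,\beta:Y\to M$ be holomorphic maps from a connected Riemann surface. If $\varphi_S\circ\alpha=\beta$ on a nonempty open subset of $Y$, then the equality holds on all of $Y$, because $M$ is Hausdorff. This constrains the germ of $X$ whenever $\alpha$ and $\beta$ stay close to a zero, even if the trajectories joining them do not.

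\begin{example}[The half-integer saddle, part I]\label{ex:half}
Consider the vector field
\[
X = x\bigl(1+\tfrac12xy\bigr)\partial_x - y\bigl(1-\tfrac12xy\bigr)\partial_y .
\]
It is linear on each axis. Off the axes, the function $t=-1/(xy)$ satisfies $Xt=1$, and the solutions are
\[
x = C\,e^{t}\,t^{-1/2},\qquad y=-C^{-1}e^{-t}\,t^{-1/2},\qquad C\in\CC^*.
\]
Continue such a solution along a closed path in the $t$-plane. If the winding number about $0$ is zero, the solution returns to its initial value. Otherwise the path contains points $t_+>0$ and $-t_-<0$, and
\[
|x(t_+)|\,|y(-t_-)| = e^{t_+}t_+^{-1/2}\,e^{t_-}t_-^{-1/2}>1 ,
\]
so the solution leaves the unit bidisc. Thus $X$ is semicomplete on the unit bidisc.

Suppose now that the restriction of $X$ to a bidisc $U$ about $0$ extends to a complete vector field on some $M\supset U$. Let $r$ be large and put $S=2ir$. The function $\chi=(t/(t+S))^{1/2}$ is single-valued on a connected double cover $Y$ of the annulus $r/2<|t|<3r/2$. Define maps on $Y$ by
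\[
\alpha=\bigl(r^{-1/2},\,-r^{1/2}t^{-1}\bigr),\qquad
\beta=\bigl(r^{-1/2}e^{S}\chi,\,-r^{1/2}t^{-1}e^{-S}\chi\bigr).
\]
Their components are $O(r^{-1/2})$, so they take values in $U$. For $t$ near $r$, the solution starting at $\alpha$ stays $O(r^{-1/2})$ along the whole time segment $[0,S]$. Hence $\varphi_S\circ\alpha=\beta$ near one point of $Y$, and so everywhere. But the deck transformation of $Y$ fixes $\alpha$ and changes the sign of $\beta$. This is a contradiction.\qed
\end{example}

If we add $z_1\partial_{z_1}+\dots+z_{n-2}\partial_{z_{n-2}}$ to this field, the result is semicomplete on the unit polydisc in $\CC^n$, and the second argument applies with all $z_i=0$. We have proved the following.

\begin{theorem}\label{thm:counter}
For every $n\ge2$ there is a polynomial vector field on $\CC^n$ with a nondegenerate zero at which its germ is semicomplete but not globalizable.\qed
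\end{theorem}

\subsection{Two families of complete saddles}\label{sec:models}

Let $L$ and $u=x^py^q$ be as in the introduction, so that $Lu=0$.

\begin{example}\label{ex:integrable}
If $F$ is holomorphic on a disc $\{|u|<r\}$, then $F(u)L$ is complete on the open set $\{|x^py^q|<r\}\subset\CC^2$. Its flow is $(x,y)\mapsto(e^{qF(u)s}x,\,e^{-pF(u)s}y)$.\qed
\end{example}

\begin{example}\label{ex:toric}
For integers $a,b$ with $pa+qb=1$, let
\[
X_{a,b}=L+u\,(a\,x\partial_x+b\,y\partial_y).
\]
The functions $t=-1/u$ and $z=x^by^{-a}$ are coordinates on the torus $\{xy\neq0\}$, since
\begin{equation}\label{eq:monomial}
x=u^az^{q},\qquad y=u^bz^{-p}.
\end{equation}
In these coordinates $X_{a,b}=\partial_t+z\partial_z$. Glue $\CC^2$ to $\CC_t\times\CC_z^*$ along the torus. The resulting surface is Hausdorff: $u$ extends to a continuous map to $\PP^1$, and two points lying in no common chart are sent to $0$ and $\infty$. The field is complete on the second chart, and it is linear on the axes, which form the complement of that chart. Hence $X_{a,b}$ is globalizable. In the language of toric varieties, its nonlinear term is a root vector field in the sense of Demazure~\cite{Demazure}.\qed
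\end{example}

\section{Sectorial charts on the ambient surface}\label{sec:charts}

In this section and the next, $X$ is a complete vector field on a surface $M$ having a zero with linear part $L$.

\subsection{Returns to a transversal}

A saddle has two smooth transverse separatrices~\cite{IY}, which we take as coordinate axes. After rescaling, the chart contains the closed unit bidisc, on which
\begin{equation}\label{eq:prepared}
X=xA\,\partial_x+yB\,\partial_y,\qquad |A-q|+|B+p|\le\varepsilon\,(|x|+|y|),
\end{equation}
with $\varepsilon$ as small as we please. Let $\Sigma$ be a small disc in the line $x=1$, with centre $o=(1,0)$ and coordinate $w=y$. Lifting the circle $|x|=1$ to the leaves defines the \defn{holonomy} $h$ and the \defn{return time} $T$. They are holomorphic germs at $w=0$, and
\[
\varphi_{T(w)}(w)=h(w),\qquad h'(0)=e^{-2\pi i p/q},\qquad T(0)=2\pi i/q .
\]
Define $T_m$ for $m\in\ZZ$ by $T_1=T$ and $T_{m+n}=T_m\circ h^n+T_n$, so that $\varphi_{T_m(w)}(w)=h^m(w)$.

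The pairs $(S,w)$ with $w$ and $\varphi_S(w)$ in $\Sigma$ form the restriction to $\Sigma$ of the action groupoid $\CC\ltimes M$. Most of its arrows may come from trajectories that wander through $M$, and about these we know nothing. However, its arrows of bounded time near $o$ are determined by the germ.

\begin{lemma}\label{lem:returns}
Suppose that $w_n,w_n'\to0$ in $\Sigma$ and that $\varphi_{S_n}(w_n)=w_n'$ for a bounded sequence $S_n$. Then there is an $m\in\ZZ$ such that $w_n'=h^m(w_n)$ and $S_n=T_m(w_n)$ along a subsequence.
\end{lemma}

\begin{proof}
We may assume that $S_n\to S$. Limits in $M$ are unique, so $\varphi_S(o)=o$. Then $\varphi_S$ fixes the orbit of $o$ pointwise, and this orbit contains a punctured neighbourhood of the origin in the $x$-axis. The derivative of $\varphi_S$ at the origin is $\operatorname{diag}(e^{qS},e^{-pS})$, so $S=2\pi im/q=T_m(0)$ for some $m$. Now $w_n'$ is the image of $h^m(w_n)$ under the flow for time $S_n-T_m(w_n)$, which tends to $0$. The claim follows because $(s,w)\mapsto\varphi_s(w)$ is injective near $(0,o)\in\CC\times\Sigma$.
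\end{proof}

\subsection{Fatou coordinates and time}\label{sec:fatou}

Put $f=h^q$. Until \S\ref{sec:result} we assume that $f$ is not the identity, and write
\[
f(w)=w+\kappa w^{\nu+1}+\cdots,\qquad \kappa\neq0 .
\]
Since $f$ commutes with $h$, we have $h'(0)^\nu=1$. Thus $\nu=qk$ for an integer $k\ge1$.

We recall the classical construction of Leau and Fatou; see~\cite[\S10]{Milnor} or~\cite{IY}. On the universal cover of $\Sigma\setminus\{o\}$, put $Z=-1/(\nu\kappa w^\nu)$ and fix a continuous determination of $\arg Z$. We lift $f$ to the map of this cover that is close to the identity, so that $Z\circ f=Z+1+o(1)$. For $j\in\ZZ$ and large $R$, the \defn{petal}
\[
P_j=\bigl\{\,|\arg Z-j\pi|<\pi,\quad |\arg((-1)^jZ-R)|<3\pi/4\,\bigr\}
\]
projects injectively to $\Sigma$. It is mapped into itself by $f$ if $j$ is even, and by $f^{-1}$ if $j$ is odd. After $n$ steps of the corresponding iteration, $|Z|$ is bounded below by a fixed multiple of the sum of $n$ and its initial value, and $\arg Z\to j\pi$ as $n\to\infty$. We use the same letter for a point of $P_j$ and its image in $\Sigma$.

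The differences $w^{-i}\circ f-w^{-i}$, for $1\le i\le \nu$, and $\log f(w)-\log w$ vanish to orders exactly $\nu-i$ and $\nu$. So for each holomorphic germ $\gamma$ there is a unique \defn{principal part}
\[
\widehat F=\sum_{i=1}^{\nu}a_iw^{-i}+a_0\log w
\]
such that the error $\gamma_0=\gamma-(\widehat F\circ f-\widehat F)$ is $O(w^{\nu+1})$. The equation $F_j\circ f-F_j=\gamma$ is then solved on $P_j$ by the convergent series
\[
F_j=\widehat F-\sum_{n\ge0}\gamma_0\circ f^{n}\quad(j\text{ even}),\qquad
F_j=\widehat F+\sum_{n\ge1}\gamma_0\circ f^{-n}\quad(j\text{ odd}),
\]
and $F_j-\widehat F\to0$ as $Z\to\infty$ in $P_j$. Taking $\gamma=1$ and $\gamma=T_q$, we obtain functions $\zeta_j$ and $\sigma_j$ on $P_j$ with
\[
\zeta_j\circ f=\zeta_j+1,\qquad \sigma_j\circ f=\sigma_j+T_q .
\]
Since $T_q(0)=2\pi i$, they satisfy $\zeta_j/Z\to1$ and $\sigma_j/Z\to2\pi i$. The construction also works on slightly wider petals, so Cauchy's estimates give
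\begin{equation}\label{eq:derivs}
d\zeta_j/dZ\to1,\qquad d\sigma_j/dZ\to2\pi i .
\end{equation}
After increasing $R$, both functions are injective on $P_j$, and $\zeta_j(P_j)$ contains all sufficiently large points of the sector $|\arg((-1)^j\zeta)|\le2\pi/3$. We put $c_j=e^{2\pi i\zeta_j}$.

So far only the germ has been used. Completeness turns $(c_j,\sigma_j)$ into a chart on $M$.

\begin{proposition}\label{prop:chart}
There is an open holomorphic embedding $\iota_j:\CC^*\times\CC\to M$ such that
\[
\iota_j\bigl(c_j(w),\,\sigma_j(w)+s\bigr)=\varphi_s(w),\qquad w\in P_j,\ s\in\CC .
\]
In particular $\varphi_s(\iota_j(c,t))=\iota_j(c,t+s)$, and the flow acts freely on the image $W_j$ of $\iota_j$.
\end{proposition}

\begin{proof}
We take $j$ even; for odd $j$, replace $f$ by $f^{-1}$. The function $c_j$ maps $P_j$ onto $\CC^*$. If $c_j(w)=c_j(w')$ then, after possibly exchanging the two points, $w'=f^n(w)$ for some $n\geq0$, and $\sigma_j(w')-\sigma_j(w)$ is a time that carries $w$ to $w'$. Hence $\iota_j$ is well defined. It is a local biholomorphism because $X$ is transverse to $\Sigma$.

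Suppose that $\iota_j(c,t+d)=\iota_j(c',t)$ for one value of $t$, and hence for all. Choose $w,w'\in P_j$ with $c_j(w)=c$ and $c_j(w')=c'$, and put $w_n=f^n(w)$, $w_n'=f^n(w')$. Then
\[
\varphi_{S_n}(w_n)=w_n',\qquad S_n=d+\sigma_j(w_n')-\sigma_j(w_n).
\]
The difference $\zeta_j(w_n')-\zeta_j(w_n)$ is constant. By~\eqref{eq:derivs}, it follows that $S_n$ is bounded and that $w_n'/w_n\to1$. So Lemma~\ref{lem:returns} applies, and its integer $m$ satisfies $h'(0)^m=1$, say $m=ql$. For some large $n$ we therefore have $w_n'=w_{n+l}$ and $S_n=T_{ql}(w_n)=\sigma_j(w_{n+l})-\sigma_j(w_n)$. Thus $c=c'$ and $d=0$.
\end{proof}

Petals that are exchanged by the holonomy give essentially the same chart.

\begin{lemma}\label{lem:period}
For each $j$ there are $\lambda\in\CC^*$ and $d\in\CC$ such that $\iota_j(c,t)=\iota_{j+2k}(\lambda c,t+d)$.
\end{lemma}

\begin{proof}
Choose $m$ with $h'(0)^m=e^{-2\pi i/q}$, and let $H$ be the lift of $h^m$ that increases $\arg Z$ by $2\pi k+o(1)$. On a narrower petal inside $P_j$, the functions
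\[
\zeta_{j+2k}\circ H-\zeta_j\qquad\text{and}\qquad\sigma_{j+2k}\circ H-\sigma_j-T_m
\]
are defined and $f$-invariant; for the second, use $T_m\circ f-T_m=T_q\circ h^m-T_q$. Each is a polynomial in $w^{-1}$ plus a term tending to $0$. Every orbit in this petal tends to $0$, so the polynomial is constant and the function is equal to that constant. The result follows from $h^m(w)=\varphi_{T_m(w)}(w)$.
\end{proof}

\subsection{Locating the transversal in a chart}

Consider the sectors
\[
V_j=\{|\re t|<(-1)^j\im t\},\qquad V_j^0=\{2|\re t|\le(-1)^j\im t\}.
\]
For large $t\in V_j$, let $\rho_j(t)\in P_j$ be the point at which $\sigma_j=t$, and put $\ell_j(t)=2\pi i\,\zeta_j(\rho_j(t))$. Then $\iota_j(e^{\ell_j(t)},t)=\rho_j(t)$, and
\[
\rho_j(t)\to0,\qquad \ell_j(t)/t\to1,\qquad \ell_j'(t)\to1\qquad\text{as } t\to\infty .
\]
We define the \defn{offset} of $(c,t)$ to be the real number
\[
\delta_j(c,t)=\log|c|-\re\ell_j(t).
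\]
A point of zero offset, with $t$ large, reaches the transversal in bounded time. This has two consequences.

\begin{lemma}\label{lem:offset}
Let $t_n\to\infty$ in $V_j^0$, let $\delta_j(c_n,t_n)=0$, and put $m_n=\iota_j(c_n,t_n)$.
\begin{enumerate}
\item[\rm(a)] The sequence $m_n$ does not converge to a point of any $W_i$.
\item[\rm(b)] If $k\ge2$, it is impossible that also $m_n=\iota_{j+2}(c_n',t_n')$, with $t_n'\to\infty$ in $V_j^0$ and $\delta_{j+2}(c_n',t_n')=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $c_n=e^{\ell_j(t_n)+i\theta_n}$ with $|\theta_n|\le\pi$. Since $\ell_j'\to1$, for large $n$ there is an $s_n$ with $|s_n|\le4$ and $c_n=e^{\ell_j(t_n+s_n)}$. Then
\[
w_n:=\varphi_{s_n}(m_n)=\rho_j(t_n+s_n)
\]
tends to $o$ in $\Sigma$. Any limit of $m_n$ therefore lies on the orbit of $o$, and so is fixed by $\varphi_{2\pi i/q}$. This proves (a).

In the situation of (b), we obtain in the same way points $w_n'\in P_{j+2}$ tending to $o$, which are joined to the $w_n$ by bounded times. By Lemma~\ref{lem:returns}, $w_n'/w_n$ tends to a $q$th root of unity along a subsequence. Every limit of $\arg Z(w_n')-\arg Z(w_n)$ along this subsequence is thus a multiple of $2\pi\nu/q=2\pi k$. On the other hand, $\arg Z(w_n)$ and $\arg Z(w_n')$ are eventually within $\pi/4$ of $j\pi$ and $(j+2)\pi$, respectively. This is impossible for $k\ge2$.
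\end{proof}

\section{Extension of the transition maps}\label{sec:trans}

The set $W_j\cap W_{j+1}$ is open and invariant under the flow. Hence the transition between two adjacent charts has the form
\begin{equation}\label{eq:transition}
\iota_j(c,t)=\iota_{j+1}\bigl(g_j(c),\,t+\tau_j(c)\bigr),\qquad c\in D_j,
\end{equation}
where $D_j\subset\CC^*$ is open, $\iota_j(D_j\times\CC)=W_j\cap W_{j+1}$, the map $g_j:D_j\to\CC^*$ is holomorphic and injective, and $\tau_j$ is holomorphic.

Let $e_j=0$ for even $j$ and $e_j=\infty$ for odd $j$. The points of $P_j$ with $0\le\re\zeta_j\le1$ and $(-1)^j\im\zeta_j$ large also lie in $P_{j+1}$, and the solutions on the two petals have the same principal parts. Therefore $D_j$ contains a punctured neighbourhood of $e_j$, and
\begin{equation}\label{eq:ends}
g_j(c)/c\to1,\qquad\tau_j(c)\to0\qquad\text{as }c\to e_j .
\end{equation}
The germs of $g_j$ and $\tau_j$ at $e_j$ are the usual orbital and temporal moduli of the saddle~\cite{MartinetRamis,VoroninGrinchii}. We will not need the classification theorems of these papers.

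\subsection{Adjacent charts}

The graph of $(g_j,\tau_j)$ is closed in $\CC^*\times\CC^*\times\CC$. Indeed, it is the set of triples $(c,c',s)$ with $\iota_j(c,0)=\iota_{j+1}(c',s)$, and the diagonal of $M$ is closed.

To exploit this we use three classical facts, for which see~\cite{Tsuji}. First, a meromorphic function on the unit disc $\DD$ that omits a set of positive logarithmic capacity has nontangential limits almost everywhere. Second, a nonconstant meromorphic function on $\DD$ cannot have the same nontangential limit on a set of positive measure (Lusin--Privalov). Third, closed sets of capacity zero are removable for bounded holomorphic functions.

\begin{lemma}\label{lem:moebius}
Let $D\subset\CC^*$ be a domain, and let $g:D\to\CC^*$ and $\tau:D\to\CC$ be holomorphic, with $g$ injective. Suppose that the graph of $(g,\tau)$ is closed in $\CC^*\times\CC^*\times\CC$. Then $g$ is a M\"obius transformation. Moreover, every point of $\CC^*\cap g^{-1}(\CC^*)$ outside $D$ is an isolated point of $\PP^1\setminus D$ and a pole of $\tau$.
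\end{lemma}

\begin{proof}
Suppose that $K=\PP^1\setminus D$ has positive capacity. Then $D$ has a Green function. So does the isomorphic domain $g(D)$, whose complement therefore has positive capacity as well. Let $\varpi:\DD\to D$ be the universal covering. At almost every point of the circle, both $\varpi$ and $g\circ\varpi$ have nontangential limits in $\CC^*$. The limit of $\varpi$ lies in $K$, because $\varpi$ is a covering. Since the graph is closed, $\tau\circ\varpi$ has nontangential limit $\infty$ at all these points, contrary to the Lusin--Privalov theorem.

Thus $K$ has capacity zero. Fix $c_0\in D$. By injectivity, $1/(g-g(c_0))$ is bounded outside a neighbourhood of $c_0$, and so extends across $K$. It becomes a rational function with a single simple pole, which shows that $g$ is a M\"obius transformation. As $c$ tends to a point of $K\cap\CC^*\cap g^{-1}(\CC^*)$, closedness of the graph gives $\tau(c)\to\infty$. Near such a point $1/\tau$ extends holomorphically and vanishes on $K$, which gives the last assertion.
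\end{proof}

\begin{proposition}\label{prop:adjacent}
The map $g_j$ is a M\"obius transformation, and $D_j=\CC^*\cap g_j^{-1}(\CC^*)$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:moebius} to the component of $D_j$ containing a punctured neighbourhood of $e_j$. This component is then dense, so it is all of $D_j$. It remains to exclude a pole $c_*$ of $\tau_j$ with $c_*$ and $g_j(c_*)$ in $\CC^*$.

At such a pole, $\tau_j$ has an inverse branch $c(t)$, defined for large $t\in V_{j+1}$, with $c(t)\to c_*$. The function
\[
t\longmapsto\delta_{j+1}\bigl(g_j(c(t)),t\bigr)=-\re t+o(|t|)
\]
changes sign on every distant horizontal cross-section of $V^0_{j+1}$. Hence it has zeros $t_n\to\infty$ in $V_{j+1}^0$. But
\[
\iota_{j+1}\bigl(g_j(c(t_n)),t_n\bigr)=\iota_j(c(t_n),0)\longrightarrow\iota_j(c_*,0),
\]
which contradicts Lemma~\ref{lem:offset}(a).
\end{proof}

\subsection{Charts of the same parity}

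It remains to control the transitions at finitely many exceptional points. Each orbit in $W_j\cap W_{j+2}$ contains two asymptotically vertical curves of zero offset, one for each chart. For $k\geq2$, Lemma~\ref{lem:offset}(b) prevents their distant parts from crossing. We will turn this into a one-sided bound on the transition, and then apply the following criterion.

\begin{lemma}\label{lem:removable}
Let $\tau$ be holomorphic on $0<|v|\le1$, and suppose that for some $C>0$
\[
\re\tau\le\tfrac12|\tau|+C\bigl(1+\log|v|^{-1}\bigr).
\]
Then $\tau$ extends holomorphically to $v=0$.
\end{lemma}

\begin{proof}
On the sector $|\arg\xi|<\pi/4$, put $\Phi(\xi)=\tau(e^{-\xi})/(1+\xi)$. If $\Phi(\xi)$ is a positive real number $\lambda$, then dividing the hypothesis by $|1+\xi|$ gives $\lambda/\sqrt2\le\lambda/2+C$, so that $\lambda<5C$. Therefore $5C-\Phi$ omits $(-\infty,0]$, and it has a square root with positive real part. The map $\xi\mapsto\xi^2$ takes the sector onto the right half-plane. By the Schwarz--Pick lemma, the square root is $O(|\xi|^2)$ as $\xi\to\infty$ with $|\im\xi|\le\pi$. Hence $\tau=O(\log^5|v|^{-1})$, and the singularity is removable.
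\end{proof}

\begin{proposition}\label{prop:parity}
For each $j$ there are $\lambda\in\CC^*$ and $d\in\CC$ such that $\iota_j(c,t)=\iota_{j+2}(\lambda c,t+d)$.
\end{proposition}

\begin{proof}
For $k=1$ this is Lemma~\ref{lem:period}, so let $k\ge2$. By Proposition~\ref{prop:adjacent} there is a finite set $E\subset\PP^1$, containing $0$ and $\infty$, such that
\[
\iota_j(c,t)=\iota_{j+2}\bigl(G(c),\,t+\tau(c)\bigr),\qquad c\notin E .
\]
Here $G=g_{j+1}\circ g_j$ is a M\"obius transformation, and $\tau=\tau_j+\tau_{j+1}\circ g_j$ is holomorphic off $E$. Put
\[
N(c)=1+\bigl|\log|c|\bigr|+\bigl|\log|G(c)|\bigr|+|\tau(c)| ,
\]
and for a large constant $r_0$ consider the connected set
\[
\Omega=\{(c,r): c\notin E,\ r\ge\max(r_0,8N(c))\}.
\]
Let $(c,r)\in\Omega$. On the segment $\im t=(-1)^jr$, $|\re t|\le r/4$, the offset
\[
\delta_j(c,t)=\log|c|-\re t+o(r)
\]
is strictly decreasing in $\re t$ and has opposite signs at the endpoints. It therefore has a unique zero $t=t(c,r)$, which depends continuously on $(c,r)$. The point $t'=t+\tau(c)$ satisfies $|\re t'|\le3r/8$ and $(-1)^j\im t'\ge7r/8$, so both $t$ and $t'$ lie in $V_j^0$. By Lemma~\ref{lem:offset}(b), if $r_0$ is large enough then $\delta_{j+2}(G(c),t')$ has no zero on $\Omega$. It thus has a constant sign $\epsilon=\pm1$. Subtracting $\delta_j(c,t)=0$, we find
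\[
\delta_{j+2}(G(c),t')=\log|G(c)/c|-\re\tau(c)+o(r),
\]
where the error is uniform in $c$. Taking $r=\max(r_0,8N(c))$, we conclude that for every $\theta>0$ there is a constant $C_\theta$ with
\begin{equation}\label{eq:onesided}
\epsilon\,\bigl(\re\tau(c)-\log|G(c)/c|\bigr)\le\theta N(c)+C_\theta,\qquad c\notin E .
\end{equation}

Let $v$ be a local coordinate centred at a point of $E$. Both logarithmic terms in $N$ are $O(\log|v|^{-1})$. So~\eqref{eq:onesided} with $\theta=\frac12$ shows that Lemma~\ref{lem:removable} applies to $\epsilon\tau$, after rescaling $v$. Hence $\tau$ is holomorphic on $\PP^1$, and is a constant $d$.

It follows that $N=O(\log|v|^{-1})$ near each point of $E$. If the rational function $G(c)/c$ were not constant, it would have both a zero and a pole in $E$. Near one of them we would have $-\epsilon\log|G(c)/c|\ge\log|v|^{-1}-O(1)$, which contradicts~\eqref{eq:onesided} for small $\theta$. Thus $G(c)=\lambda c$, and the required identity extends to all $c\in\CC^*$ by continuity.
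\end{proof}

\begin{theorem}\label{thm:onechart}
The embeddings $\iota_j$, $j\in\ZZ$, all coincide.
\end{theorem}

\begin{proof}
By~\eqref{eq:ends}, $g_j$ fixes $e_j$ and $g_{j+1}$ fixes $e_{j+1}$. By Proposition~\ref{prop:parity}, $g_{j+1}\circ g_j$ fixes $e_{j+1}$, and so $g_j$ does too. Thus $g_j$ is a M\"obius transformation fixing $0$ and $\infty$, and~\eqref{eq:ends} shows that it is the identity. Now $\tau_j$ and $\tau_{j+1}$ are holomorphic on $\CC^*$ and their sum is constant. The first tends to $0$ at $e_j$, and the second tends to $0$ at $e_{j+1}$. Hence $\tau_j$ is bounded, and therefore zero.
\end{proof}

\begin{example}[The half-integer saddle, part II]
The field of Example~\ref{ex:half} is already in Poincar\'e--Dulac normal form. Up to normalizing constants, its sectorial coordinates on a transversal are $\sigma_j=t$ and $c_j=e^{t}t^{-1/2}$, so its functional moduli are trivial. However, $c_j$ changes sign after one turn about $o$, whereas Theorem~\ref{thm:onechart} would make it single-valued. The theorem thus restricts the formal type of a saddle, as well as its moduli.\qed
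\end{example}

\section{Convergence of the normal form}\label{sec:class}

\subsection{Coordinates at the saddle}

We keep the assumptions of Sections~\ref{sec:charts} and~\ref{sec:trans}. By Theorem~\ref{thm:onechart} there is a single invariant open set $W\subset M$, with coordinates $(c,t):W\to\CC^*\times\CC$ in which $X=\partial_t$. It contains a punctured neighbourhood of $o$ in $\Sigma$, and on each petal we have $c=c_j$ and $t=\sigma_j$. In particular, $t|_\Sigma$ has a pole of order $\nu$ at $o$, and $d\log c/dt\to1$ along $\Sigma$.

\begin{lemma}\label{lem:k1}
We have $k=1$.
\end{lemma}

\begin{proof}
Choose a coordinate on $\Sigma$ in which $t$ is a pure power, and let $\omega$ be the rotation through $2\pi/\nu$ in this coordinate. Then $t\circ\omega=t$. The function $\log|c\circ\omega|-\log|c|$ sums to zero over each orbit of $\omega$, so it vanishes somewhere on every small circle. We obtain points $w_n\to0$ with $|c(\omega w_n)|=|c(w_n)|$. Since $d\log c/dt\to1$, there are points $w_n'\in\Sigma$ with
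\[
c(w_n')=c(w_n),\qquad |t(w_n')-t(w_n)|\le4,\qquad w_n'/\omega w_n\to1 .
\]
The points $w_n$ and $w_n'$ are joined by bounded times. Lemma~\ref{lem:returns} now shows that $e^{2\pi i/\nu}$ is a $q$th root of unity, so that $\nu=q$.
\end{proof}

\begin{proposition}\label{prop:toric}
The germ of $X$ at the saddle is analytically conjugate to $X_{a,b}$, for some integers $a,b$ with $pa+qb=1$.
\end{proposition}

\begin{proof}
We have $T_q\circ h-T_q=T\circ f-T=O(w^{q+1})$, and $h'(0)$ is a primitive $q$th root of unity. Comparing lowest order terms gives $T_q=2\pi i+O(w^q)$. Since $\nu=q$, the principal part of $\sigma_j-2\pi i\zeta_j$ is therefore a multiple of $\log w$. So the function $z=e^t/c$ and its inverse grow at most polynomially in $w^{-1}$ along $\Sigma$, and
\[
z|_\Sigma=w^{-a}\cdot\text{unit}
\]
for some $a\in\ZZ$. From $Xz=z$ we get $z\circ h=e^{T}z$, and letting $w\to0$ gives $e^{2\pi ipa/q}=e^{2\pi i/q}$. Thus $pa+qb=1$ for some $b\in\ZZ$. Following~\eqref{eq:monomial}, define on $W\setminus\{t=0\}$ the functions
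\[
\tilde u=-1/t,\qquad \tilde x=\tilde u^az^q,\qquad \tilde y=\tilde u^bz^{-p}.
\]
They satisfy
\[
\tilde x^p\tilde y^q=\tilde u,\qquad X\tilde x=(q+a\tilde u)\,\tilde x,\qquad X\tilde y=(-p+b\tilde u)\,\tilde y .
\]
Moreover, on $\Sigma$ both $\tilde x$ and $\tilde y/w$ are units. It remains to show that $(\tilde x,\tilde y)$ extends to a coordinate system at the saddle.

Let $m=(x,y)$ be close to the origin, with $xy\ne0$. Consider the path that goes radially from $x$ to the unit circle, and then to $1$ along an arc of length at most $\pi$. Lift it to the leaf through $m$. By~\eqref{eq:prepared}, the coordinate $y$ and the time $s$ satisfy
\[
\frac{d\log y}{d\log x}=-\frac pq+O\bigl(\varepsilon(|x|+|y|)\bigr),\qquad
\frac{ds}{d\log x}=\frac1q+O\bigl(\varepsilon(|x|+|y|)\bigr)
\]
along the lift. On the radial part, $|y|$ decays exponentially as a function of $\log|x|$. Hence the lift exists, and the integrals of the error terms are bounded independently of $m$. The lift ends at a point $w=\varphi_s(m)\in\Sigma$ with
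\[
s=\tfrac1q\log|x|^{-1}+O(1),\qquad |w|\asymp|y|\,|x|^{p/q},
\]
where $\asymp$ means that the ratio is bounded above and below by positive constants. It follows that $m\in W$, with $t(m)=t(w)-s$ and $z(m)=e^{-s}z(w)$. Since $|t(w)|\asymp|x|^{-p}|y|^{-q}$, we have $t(m)/t(w)\to1$ as $m\to0$. Therefore
\[
|\tilde x(m)|\asymp|e^{-qs}|\asymp|x|,\qquad |\tilde y(m)|\asymp|w\,e^{ps}|\asymp|y| .
\]
By Riemann's extension theorem, $\tilde x/x$ and $\tilde y/y$ extend across the axes as units. So $(\tilde x,\tilde y)$ is a coordinate system in which $X=X_{a,b}$.
\end{proof}

\subsection{The classification}\label{sec:result}

\begin{theorem}\label{thm:main}
Let $X$ be a germ of vector field on $(\CC^2,0)$ with eigenvalues $\lambda q$ and $-\lambda p$, where $\lambda\in\CC^*$ and $p,q$ are coprime positive integers. Then $X$ is globalizable if and only if $\lambda^{-1}X$ is analytically conjugate to one of the following:
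\begin{enumerate}
\item[\rm(i)] $F(x^py^q)\,(q\,x\partial_x-p\,y\partial_y)$, where $F$ is a holomorphic germ with $F(0)=1$;
\item[\rm(ii)] $q\,x\partial_x-p\,y\partial_y+x^py^q\,(a\,x\partial_x+b\,y\partial_y)$, where $a,b\in\ZZ$ and $pa+qb=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
These germs are globalizable by Examples~\ref{ex:integrable} and~\ref{ex:toric}. Conversely, let $X$ be globalizable, and assume without loss of generality that $\lambda=1$. If $h^q$ is not the identity, Proposition~\ref{prop:toric} gives (ii).

If $h^q$ is the identity, then $h$ is linearizable. By the theorem of Mattei and Moussu~\cite{MatteiMoussu}, a saddle with linearizable holonomy defines a linearizable foliation. So $X=UL$ in suitable coordinates, with $U(0)=1$. Write $1/U=\sum\alpha_{ij}x^iy^j$, and define convergent series $F$ and $\psi$ by
\[
\frac1{F(u)}=\sum_{qi=pj}\alpha_{ij}x^iy^j,\qquad \psi=\sum_{qi\ne pj}\frac{\alpha_{ij}}{qi-pj}\,x^iy^j .
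\]
Then $1/U=1/F+L\psi$. The coordinates $\tilde x=xe^{qF\psi}$ and $\tilde y=ye^{-pF\psi}$ satisfy $\tilde x^p\tilde y^q=u$, $X\tilde x=qF\tilde x$ and $X\tilde y=-pF\tilde y$, which gives (i).
\end{proof}

Both families consist of Poincar\'e--Dulac normal forms. In particular, the following holds.

\begin{corollary}
At a resonant saddle, a complete vector field on a complex surface can be brought to Poincar\'e--Dulac normal form by a convergent transformation.\qed
\end{corollary}

\begin{remark}
Consider any germ on $(\CC^2,0)$ with nonzero eigenvalues of ratio $\mu$. If $\mu$ is not a negative real number, the Poincar\'e--Dulac theorem~\cite{IY} conjugates it to a linear or triangular polynomial field, which is complete on $\CC^2$. If $\mu$ is negative and irrational, the germ is globalizable whenever it is linearizable, and this is always so when $\mu$ satisfies the Brjuno condition~\cite{Brjuno}. Theorem~\ref{thm:main} treats negative rational $\mu$. We do not know whether a complete vector field on a surface can have a nonlinearizable saddle with irrational ratio.\qed
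\end{remark}

\end{document}
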